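\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting algebraic integers with small house}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count monic integer polynomials of large degree $d$ whose zeros lie in the disk $|z|\le T^{1/d}$. For any fixed $T$, at most $\exp(d^{o(1)})$ of them are irreducible, and the logarithm of their total number is asymptotic to $\pi^{-1}\sqrt{105\zeta(3)d}$, just as for products of cyclotomic polynomials. The proofs rest on an energy estimate for smeared zeros. We also find the growth exponent of the total number when $T$ is an arbitrary power of $d$.
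\end{abstract}

\maketitle

\section{Asymptotic number of polynomials with small house}

Let $P(z)=\prod_{j=1}^m(z-\alpha_j)$ be a monic polynomial with integer coefficients. Its {\em house} and its {\em Mahler measure} are
\[
r(P):=\max_{1\le j\le m}|\alpha_j| \qquad\mbox{and}\qquad M(P):=\prod_{j=1}^m\max(1,|\alpha_j|).
\]
For $T\ge1$, we write $N(d,T)$ for the number of such polynomials of degree $d$ with
\[
r(P)\le T^{1/d},
\]
and $N_0(d,T)$ for the number of irreducible ones among them. Thus $dN_0(d,T)$ counts the algebraic integers of degree $d$ whose conjugates all lie in the disk $|z|\le T^{1/d}$. Every polynomial counted by $N(d,T)$ satisfies $M(P)\le T$.

By Kronecker's theorem, $r(P)\le1$ only if $P$ is a power of $z$ times a product of cyclotomic polynomials. Boyd and Montgomery \cite{BM} found an asymptotic formula for the number $c(d)$ of products of cyclotomic polynomials that have degree $d$. It gives
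\begin{align} \label{1.1}
\log c(d)=\kappa\sqrt d+O(\log d),\qquad \kappa:=\frac{\sqrt{105\,\zeta(3)}}{\pi}.
\end{align}
Dimitrov \cite{Di} proved the conjecture of Schinzel and Zassenhaus \cite{SZ} by showing that $N_0(d,T)$ counts only cyclotomic polynomials when $d\ge2$ and $T<2^{1/4}$. For larger $T$ other polynomials appear, and one would like to know how many.

We study this problem as $d\to\infty$. The case of fixed degree and $T\to\infty$ is a lattice point problem, see Akiyama and Peth\H{o} \cite{AP} for the house and Chern and Vaaler \cite{CV} for the Mahler measure. For large $d$ and $T\ge1.3247\ldots$, Dubickas and Konyagin \cite{DK} bounded the number of integer polynomials of degree $d$ with $M(P)\le T$ by $T^{d(1+16\log\log d/\log d)}$. Polynomials with small house were counted by Dubickas \cite{Du1}. More recently, he obtained the bound $\exp(11(md)^{2/3}(\log md)^{4/3})$ for polynomials whose Mahler measure equals a given integer $m$ \cite{Du2}. Further history may be found in the survey of Smyth \cite{Sm}. We know of no earlier upper bound for $N_0(d,T)$ with large fixed $T$ that goes below $c(d)$. Our main result shows that $N_0(d,T)$ is in fact far smaller than $c(d)$.

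\begin{theorem} \label{thm1.1}
There is an absolute constant $C$ with the following property. Let $d\ge3$ and $1\le n\le d$ be integers, and let $1\le T\le d$. Then the number of monic irreducible polynomials $P\in\Z[z]$ of degree at most $d$ with
\begin{align} \label{1.2}
M(P)\le T\qquad\mbox{and}\qquad r(P)\le e^{1/n}
\end{align}
does not exceed
\begin{align} \label{1.3}
\exp\left(T^4\,\frac dn\,e^{C\sqrt{\log d}}\right).
\end{align}
\end{theorem}

As in \cite{DK} and \cite{Du2}, we count polynomials through the power sums of their zeros. A count of this kind cannot give less than $c(d)$ unless it uses irreducibility, and the new point is the way irreducibility enters. We show that the first $n$ power sums of $P$ are those of a quotient of cyclotomic products of degree $d^{1+o(1)}$. After this quotient is divided out, all but $T^4d^{1+o(1)}/n$ of the remaining coefficients are determined by the preceding ones. The division loses no information about an irreducible noncyclotomic $P$.

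Theorem \ref{thm1.1} determines the asymptotics of $\log N(d,T)$ for every fixed $T$, and in a wider range.

\begin{corollary} \label{cor1.2}
There is an absolute constant $C$ such that, for $d\ge3$ and $1\le T\le d$,
\begin{align} \label{1.4}
N_0(d,T)\le\exp\left(T^4e^{C\sqrt{\log d}}\right)
\end{align}
and
\begin{align} \label{1.5}
c(d)\le N(d,T)\le c(d)\exp\left(T^4e^{C\sqrt{\log d}}\right).
\end{align}
In particular, if $1\le T\le d^{\tau}$ with a fixed $\tau<1/8$, then
\begin{align} \label{1.6}
\lim_{d\to\infty}\frac{\log N(d,T)}{\sqrt d}=\frac{\sqrt{105\,\zeta(3)}}{\pi}.
\end{align}
For fixed $T\ge1$ and $\eps\in(0,1/2]$, relation \eqref{1.6} also holds for the number of monic integer polynomials of degree $d$ with $M(P)\le T$ and $r(P)\le1+d^{-1/2-\eps}$.
\end{corollary}

No bound of the form $d^{A}$, with $A$ independent of $T$, can replace \eqref{1.4}. Indeed, fix $T\ge9$, put $m:=\lfloor(T-3)/6\rfloor$, and consider
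\[
z^d+2z^{k_1}+\ldots+2z^{k_m}+2,\qquad 1\le k_1<\ldots<k_m\le d/\log T.
\]
These polynomials are irreducible by Eisenstein's criterion, and their zeros lie in $|z|<T^{1/d}$ by Rouch\'e's theorem. Hence $N_0(d,T)$ is at least a constant multiple of $d^m$ for large $d$; compare the lower bounds in \cite{Du2}. We do not decide whether $N_0(d,T)$ has polynomial growth for each fixed $T$. Nor do we know whether the condition on $r(P)$ can be dropped from the last statement of Corollary \ref{cor1.2}.

\section{Energy estimate and growth in larger disks}

The analytic input for Theorem \ref{thm1.1} is a quantitative form of the equidistribution of zeros. Suppose that the zeros $\alpha_1,\ldots,\alpha_m$ of $P$ are nonzero. For $R>0$ and $k\ge1$, set
\[
s_k:=\sum_{j=1}^m\alpha_j^k\qquad\mbox{and}\qquad
\sigma_k(R):=\sum_{j=1}^m\left(\frac{\alpha_j}{|\alpha_j|}\right)^k\min\left(\frac{|\alpha_j|}{R},\frac{R}{|\alpha_j|}\right)^k.
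\]
The numbers $\sigma_k(R)$ are the Fourier coefficients of the measure obtained by sweeping the zeros onto the circle $|z|=R$. They are real, because the zeros are symmetric about $\R$. Note that
\begin{align} \label{2.1}
\sigma_k(R)=R^{-k}s_k\qquad\mbox{for } R\ge r(P).
\end{align}

\begin{theorem} \label{thm2.1}
Let $P\in\Z[z]$ be monic of degree $m\ge1$, with simple nonzero zeros. For every $R>0$ and every integer $K\ge m$, we have
\begin{align} \label{2.2}
\sum_{k=1}^K\frac{\sigma_k(R)^2}{k}\le e\,m\left(\log(K+1)+\frac12+2\log M(P)\right).
\end{align}
\end{theorem}

The method behind \eqref{2.2} is that of Pritsker \cite{Pr2}. One smears each point charge, bounds the energy of the smeared measure by the discrete energy plus the self-energies, and passes to test functions by the Cauchy--Schwarz inequality. Here the discrete energy is controlled by the discriminant of $P$, which is a nonzero integer. Closely related estimates in the plane are due to Favre and Rivera-Letelier \cite{FR} and Pritsker \cite{Pr1}. What matters for us is that \eqref{2.2} bounds all frequencies together, with a right hand side that does not depend on $R$. The proof of Theorem \ref{thm1.1} uses it on two different circles.

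The same estimate describes the growth of $N(d,T)$ when $T$ is a power of $d$. The behavior changes at $T=d^{1/4}$, and again at $T=d^{1/2}$.

\begin{theorem} \label{thm2.2}
Fix $\tau>0$, and let $T=d^{\tau}$ and $d\to\infty$. If $\tau\le1/2$, then
\begin{align} \label{2.3}
\log N(d,T)=d^{\max(1/2,\,2\tau)+o(1)}\qquad\mbox{and}\qquad \log N_0(d,T)\ge d^{2\tau+o(1)}.
\end{align}
If $\tau>1/2$, then both $\log N(d,T)$ and $\log N_0(d,T)$ are equal to
\begin{align} \label{2.4}
\frac{(2\tau-1)^2}{8\tau}\,d\log d+O(d\log\log d).
\end{align}
\end{theorem}

It follows that \eqref{1.6} fails for $T=d^\tau$ with $\tau>1/4$, and that the factor $T^4$ in \eqref{1.4} cannot be replaced by a power of $T$ below $T^2$. For $\tau<1/4$, our bounds place the growth exponent of $\log N_0(d,d^\tau)$ between $2\tau$ and $\min(4\tau,1/2)$, and we leave its exact value open.

\section{Proofs}

We begin with some standard facts. Let $P$ be monic of degree $m$, with $P(0)\ne0$, and put $P^*(z):=z^mP(1/z)=\prod_j(1-\alpha_jz)$. Removing the terms of $P^*$ one at a time, we find unique integers $a_j$ such that
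\begin{align} \label{3.1}
P^*(z)=\prod_{j=1}^{\infty}(1-z^j)^{a_j}
\end{align}
as formal power series. Logarithmic differentiation and M\"obius inversion give
\begin{align} \label{3.2}
s_k=\sum_{j\mid k}ja_j\qquad\mbox{and}\qquad ka_k=\sum_{j\mid k}\mu(k/j)s_j.
\end{align}
In particular, $s_1,\ldots,s_{k-1}$ determine $s_k$ modulo $k$, and $s_1,\ldots,s_m$ determine $P$. Congruences of this type were applied to the house by Dobrowolski \cite{Do1}. We also use his theorem \cite{Do2} in the following weak form. There is an absolute constant $c_0>0$ such that, for $d\ge3$, every monic irreducible noncyclotomic polynomial $Q\ne z$ of degree at most $d$ satisfies
\begin{align} \label{3.3}
\log M(Q)\ge c_0(\log d)^{-3}.
\end{align}

For a formal power series $f=\sum f_kz^k$ with real coefficients, write
\[
\|f\|_K:=\left(f_0^2+\ldots+f_K^2\right)^{1/2}.
\]
Let $B=\sum B_kz^k$ be a finite Blaschke product with real coefficients and $\nu$ zeros. Multiplication by $B$ is an isometry of $H^2$, and $\sum kB_k^2=\nu$ by the area formula. Hence
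\begin{align} \label{3.4}
\|Bf\|_K\le\|f\|_K\qquad\mbox{and}\qquad\|zB'\|_K^2\le K\nu.
\end{align}

Two lemmas are needed. The first one lets us pass between the two sequences in \eqref{3.2}. Sharper estimates of this kind were proved by Soundararajan \cite{So} and Hilberdink \cite{Hi}, and we include a short argument that suffices here.

\begin{lemma} \label{lem3.1}
There is an absolute constant $C_1>0$ such that, for $Y\ge2$ and all real numbers $x_j$,
\[
\sum_{k\le Y}\frac1k\Big(\sum_{j\mid k}|x_j|\Big)^2\le e^{C_1\sqrt{\log Y}}\sum_{j\le Y}\frac{x_j^2}{j}.
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is large, so that $L:=\sqrt{\log Y}/\log\log Y\ge2$. Let $\gamma$ be the completely multiplicative function with $\gamma(q)=\max(q^{-1/2},1/L)$ at primes $q$. By the Cauchy--Schwarz inequality,
\[
\frac1k\Big(\sum_{j\mid k}|x_j|\Big)^2\le\Big(\sum_{l\mid k}\gamma(l)\Big)\sum_{jl=k}\frac{x_j^2}{j}\,\frac{1}{l\gamma(l)}.
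\]
It is therefore enough to show that $\sum_{l\mid k}\gamma(l)$, for $k\le Y$, and $\sum_{l\le Y}1/(l\gamma(l))$ are both $\exp(O(\sqrt{\log Y}))$. The numbers $\gamma(q)$ and $1/(q\gamma(q))$ are at most $2^{-1/2}$, and $(1-y)^{-1}\le e^{2y}$ for $0\le y\le2^{-1/2}$. Thus Euler products bound the logarithms of the two sums by
\[
2\sum_{q\mid k}\gamma(q)\le2\sum_{q\le L^2}q^{-1/2}+\frac2L\sum_{q\mid k}1
\qquad\mbox{and}\qquad
2\sum_{q\le Y}\frac1{q\gamma(q)}\le2L\sum_{q\le Y}\frac1q,
\]
respectively. Since $k$ has $O(\log Y/\log\log Y)$ prime divisors and $\sum_{q\le Y}1/q=O(\log\log Y)$, both bounds are $O(\sqrt{\log Y})$.
\end{proof}

The second lemma says that the coefficients of a quotient of two small series can be predicted from the preceding coefficients, even when they grow exponentially. This principle is familiar from the use of Schur's algorithm in the theory of Pisot numbers, see \cite{Be}. The identity \eqref{3.5} below comes from the usual update formula of recursive least squares.

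\begin{lemma} \label{lem3.2}
There are functions $F_k:\R^k\to\R$, $k\ge0$, with the following property. If $g$ and $b$ are formal power series with real coefficients and $b(0)=1$, then for every $K\ge0$
\[
\sum_{k=0}^K\big(g_k-F_k(g_0,\ldots,g_{k-1})\big)^2\le\frac12\left(\|b\|_K^2+\|bg\|_K^2\right)^2.
\]
\end{lemma}

\begin{proof}
Fix $g$. On real polynomials $v$ of degree at most $k$, consider the positive definite quadratic forms
\[
Q_k(v):=\|v\|_k^2+\|vg\|_k^2\qquad\mbox{and}\qquad \widetilde Q_k(v):=Q_k(v)-(vg)_k^2.
\]
Let $\Delta_k$ be the determinant of $Q_k$ in the basis of monomials, and put $\Delta_{-1}:=1$. Then $\widetilde Q_k$ has determinant $\Delta_{k-1}$, because $\widetilde Q_k(v)$ is $v_k^2$ plus the value of $Q_{k-1}$ at the truncation of $v$. For $k\ge1$ and $\deg h\le k-1$, we have
\[
Q_k(zh)=Q_{k-1}(h)\qquad\mbox{and}\qquad\widetilde Q_k(zh)=\widetilde Q_{k-1}(h).
\]
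The first identity and the Schur complement formula show that
\[
D_k:=\min_{v(0)=1}Q_k(v)=\Delta_k/\Delta_{k-1},\qquad k\ge0.
\]

Let $k\ge1$. The form $\widetilde Q_k$ depends only on $g_0,\ldots,g_{k-1}$. Its minimum under the condition $v(0)=1$ is $D_{k-1}$, and is attained at a unique polynomial $v^*$. Define $F_k:=-\sum_{j=1}^kv_j^*g_{k-j}$, so that $\eta_k:=g_k-F_k=(v^*g)_k$. Let $A$ be the matrix of $\widetilde Q_{k-1}$, and let $x:=(g_{k-1},\ldots,g_0)^t$. By the minimality of $v^*$,
\[
Q_k(v^*+zh)=D_{k-1}+h^tAh+(\eta_k+x^th)^2,
\]
and the minimum of this expression over $h$ is $D_{k-1}+\eta_k^2/(1+x^tA^{-1}x)$. The matrix of $Q_{k-1}$ is $A+xx^t$, whence $1+x^tA^{-1}x=\Delta_{k-1}/\Delta_{k-2}=D_{k-1}$. We obtain
\begin{align} \label{3.5}
D_k=D_{k-1}+\frac{\eta_k^2}{D_{k-1}}.
\end{align}
This also holds for $k=0$, with $D_{-1}:=1$, $F_0:=0$ and $\eta_0:=g_0$. Squaring gives $2\eta_k^2\le D_k^2-D_{k-1}^2$. It remains to sum over $k$ and to note that $D_K\le\|b\|_K^2+\|bg\|_K^2$.
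\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We use Theorem \ref{thm2.1}, which is proved independently below. By increasing $C$, we may assume that $d$ is large. Euler's function satisfies $\varphi(m)\ge\sqrt{m/2}$, so there are at most $2d^2$ cyclotomic polynomials of degree at most $d$. Hence it suffices to bound the size of the set $\cP$ of monic irreducible noncyclotomic polynomials $P\ne z$ of degree at most $d$ that satisfy \eqref{1.2}. Put
\[
E:=15\,d\log d\qquad\mbox{and}\qquad\Lambda:=e^{C_1\sqrt{2\log d}},
\]
so that Lemma \ref{lem3.1} holds with the factor $\Lambda$ for $Y=d^2$. Let $X$ be the least power of $2$ with $X\ge d+16\Lambda E$. Then $X\le d^2$ for large $d$. Since $M(P)\le d$, Theorem \ref{thm2.1} with $K=d^2$ gives
\begin{align} \label{3.6}
\sum_{k\le d^2}\frac{\sigma_k(R)^2}{k}\le E,\qquad P\in\cP,\ R>0.
\end{align}

We first remove the initial factors of the product \eqref{3.1}. Taking $R=e^{1/n}$ in \eqref{3.6} and using \eqref{2.1}, we have $\sum_{k\le n}s_k^2/k\le e^2E\le8E$. Apply Lemma \ref{lem3.1} with $x_j=s_j$ for $j\le n$ and $x_j=0$ otherwise. Since the $a_j$ are integers, \eqref{3.2} yields
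\begin{align} \label{3.7}
\sum_{j\le n}j|a_j|\le\sum_{j\le n}ja_j^2\le8\Lambda E.
\end{align}
Define
\[
\Phi_P(z):=\prod_{j\le n}(1-z^j)^{a_j}\qquad\mbox{and}\qquad G_P(z):=\frac{P^*(z)}{\Phi_P(z)}=\prod_{j>n}(1-z^j)^{a_j}.
\]
The series $u:=-z\Phi_P'/\Phi_P$ has coefficients $u_k=\sum_{j\mid k,\,j\le n}ja_j$. A second application of Lemma \ref{lem3.1}, now with $x_j=ja_j$ for $j\le n$ and $x_j=0$ otherwise, gives
\begin{align} \label{3.8}
\sum_{k\le d^2}\frac{u_k^2}{k}\le8\Lambda^2E.
\end{align}

We claim that $P\in\cP$ is determined by the exponents $a_{n+1},\ldots,a_X$. Suppose that these exponents are the same for $P,Q\in\cP$. Then $G_P\equiv G_Q\pmod{z^{X+1}}$. Write $\Phi_P/\Phi_Q=U/V$, where $U$ and $V$ are products of binomials $1-z^j$. By \eqref{3.7}, we can do this with $\deg U,\deg V\le16\Lambda E$. Thus
\[
P^*V\equiv Q^*U\pmod{z^{X+1}}.
\]
Both sides are polynomials of degree at most $X$, so they are equal. The zeros of $P^*$ are not roots of unity, and are therefore zeros of $Q^*$. Irreducibility gives $P=Q$, as claimed.

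It remains to count the sequences $(a_{n+1},\ldots,a_X)$. Consider the series $g:=-zG_P'/G_P$, whose coefficients are $g_0=0$ and
\begin{align} \label{3.9}
g_k=s_k-u_k=\sum_{j\mid k,\ j>n}ja_j,\qquad k\ge1.
\end{align}
Introduce the Blaschke product
\[
B(z):=\prod_{|\alpha_j|>1}\frac{1-\alpha_jz}{|\alpha_j|\,(1-z/\overline{\alpha_j})}.
\]
It has real coefficients and at most $d$ zeros, and $B(0)=1/M(P)\ge1/T$. Moreover,
\[
-\frac{zB'(z)}{B(z)}=\sum_{k\ge1}\,\sum_{|\alpha_j|>1}\left(\alpha_j^k-\overline{\alpha_j}^{\,-k}\right)z^k=\sum_{k\ge1}\big(s_k-\sigma_k(1)\big)z^k.
\]
With $w:=\sum_{k\ge1}\sigma_k(1)z^k$, this means that
\[
Bg=B(w-u)-zB'.
\]
Let $1\le K\le X$. We use \eqref{3.4}, \eqref{3.6} with $R=1$, and \eqref{3.8} to obtain
\[
\|Bg\|_K\le\|w\|_K+\|u\|_K+\sqrt{Kd}\le\sqrt{KE}+\Lambda\sqrt{8KE}+\sqrt{Kd}\le\lambda_K,
\]
where $\lambda_K:=5\Lambda\sqrt{KE}$ does not depend on $P$. Also $\|B\|_K\le1$. Lemma \ref{lem3.2}, applied to the series $g/\lambda_K$ and $b=B/B(0)$, now shows that
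\begin{align} \label{3.10}
\sum_{k=0}^K\left(g_k-\lambda_KF_k\Big(\frac{g_0}{\lambda_K},\ldots,\frac{g_{k-1}}{\lambda_K}\Big)\right)^2\le2T^4\lambda_K^2=50\,T^4\Lambda^2KE.
\end{align}

For $n<k\le X$, let $K$ be the power of $2$ with $K/2<k\le K$. By \eqref{3.9}, the numbers $g_0,\ldots,g_{k-1}$ and $g_k-ka_k$ are functions of $a_{n+1},\ldots,a_{k-1}$. Hence the $k$-th term of the sum in \eqref{3.10} has the form $k^2(a_k-y_k)^2$, where
\[
y_k=y_k(a_{n+1},\ldots,a_{k-1})
\]
and the function $y_k$ is the same for all $P\in\cP$. We keep only the terms with $k>\max(n,K/2)$ in \eqref{3.10}, divide by $K^2/4$, and sum over the powers $K$ of $2$ with $n<K\le X$. This gives
\[
\sum_{n<k\le X}(a_k-y_k)^2\le\sum_K\frac{200\,T^4\Lambda^2E}{K}\le\frac{400\,T^4\Lambda^2E}{n}.
\]
Put $l_k:=a_k-\lfloor y_k+1/2\rfloor\in\Z$. If $l_k\ne0$ then $|a_k-y_k|\ge|l_k|/2$. Thus $|l_k|\le4(a_k-y_k)^2$ in all cases, and
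\[
\sum_{n<k\le X}|l_k|\le W:=\frac{1600\,T^4\Lambda^2E}{n}.
\]
The vector $(l_k)$ determines $a_{n+1},\ldots,a_X$ recursively, and so it determines $P$. It is a sum of $\lfloor W\rfloor$ vectors, each of which is zero or a signed coordinate vector. Consequently,
\[
|\cP|\le(2X+1)^W\le\exp\big(W\log(2d^2+1)\big).
\]
Recalling the values of $\Lambda$ and $E$, we arrive at \eqref{1.3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
Let $d$, $n$ and $T$ be as in Theorem \ref{thm1.1}, and denote the number \eqref{1.3} by $H$. Any monic integer polynomial of degree $d$ that satisfies \eqref{1.2} can be written as
\[
P=z^i\,\Psi\,Q_1\cdots Q_l,
\]
where $\Psi$ is a product of cyclotomic polynomials and the $Q_j\ne z$ are monic, irreducible and noncyclotomic. Each $Q_j$ satisfies \eqref{1.2}. Since $M(P)\le d$, inequality \eqref{3.3} shows that $l\le l_0:=c_0^{-1}(\log d)^4$. The exponent $i$ and the factors $Q_j$ fix the degree $m$ of $\Psi$. We have $c(m)\le c(d)$, as one sees on multiplying by $(z-1)^{d-m}$. Therefore the number of such polynomials $P$ is at most
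\begin{align} \label{3.11}
(d+1)(H+1)^{l_0}c(d)\le c(d)\exp\left(T^4\,\frac dn\,e^{C'\sqrt{\log d}}\right),
\end{align}
where $C'$ is an absolute constant.

If $r(P)\le T^{1/d}$ and $T\le d$, then \eqref{1.2} holds with $n=\lfloor d/\log d\rfloor$. Thus \eqref{1.4} follows from Theorem \ref{thm1.1}, and the upper bound in \eqref{1.5} follows from \eqref{3.11}. The lower bound is clear, and \eqref{1.1} gives \eqref{1.6}. For the last statement, we use \eqref{3.11} with $n=\lfloor d^{1/2+\eps}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Write $\alpha_j=e^{x_j+i\theta_j}$ and $\rho:=e^{-1/K}$. Smear the unit charge at $\alpha_j$ along the circle $|z|=|\alpha_j|$ by the Poisson kernel with parameter $\sqrt\rho$. Apart from its rotation invariant part, the mutual logarithmic energy of the smeared charges number $j$ and $l$ is
\[
I_{jl}:=\sum_{k=1}^{\infty}\frac{\rho^k}{k}\,e^{-k|x_j-x_l|}\cos k(\theta_j-\theta_l)=-\log|1-\rho\,\xi_{jl}|,
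\]
where $\xi_{jl}$ is $\alpha_j/\alpha_l$ if $|\alpha_j|\le|\alpha_l|$, and is $\alpha_l/\alpha_j$ otherwise. We estimate $I:=\sum_{j,l}I_{jl}$ from both sides.

The self-energies satisfy $I_{jj}=-\log(1-\rho)\le\log(K+1)$. For $|\xi|\le1$, we have
\[
|1-\rho\xi|^2-\rho|1-\xi|^2=(1-\rho)(1-\rho|\xi|^2)\ge0.
\]
It follows for $j\ne l$ that
\[
I_{jl}\le\frac1{2K}-\log|1-\xi_{jl}|\le\frac1{2K}-\log|\alpha_j-\alpha_l|+\log^+|\alpha_j|+\log^+|\alpha_l|.
\]
The product $\prod_{j\ne l}|\alpha_j-\alpha_l|$ is the modulus of the discriminant of $P$, and is at least $1$. Since $K\ge m$, summation gives
\begin{align} \label{3.12}
I\le m\log(K+1)+\frac m2+2m\log M(P).
\end{align}

The function $e^{-k|x|}$ has a positive Fourier transform on $\R$, so the kernel $e^{-k|x-x'|}$ defines an inner product on finite combinations of point masses. Apply the Cauchy--Schwarz inequality to $\sum_je^{ik\theta_j}\delta_{x_j}$ and to the unit vector $\delta_{\log R}$. This shows that
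\[
\sigma_k(R)^2=\Big|\sum_{j=1}^me^{ik\theta_j}e^{-k|x_j-\log R|}\Big|^2\le\sum_{j,l=1}^me^{-k|x_j-x_l|}\cos k(\theta_j-\theta_l).
\]
Hence $\sum_{k\ge1}\rho^k\sigma_k(R)^2/k\le I$. As $\rho^k\ge1/e$ for $k\le K$, estimate \eqref{2.2} follows from \eqref{3.12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Put $R:=T^{1/d}$. We assume that $d$ is large, and allow constants to depend on $\tau$. For $\tau>1/2$, comparison with an integral gives
\begin{align} \label{3.13}
\sum_{k=1}^d\log^+\frac{R^k}{\sqrt d}=\log d\,\sum_{k=1}^d\left(\frac{\tau k}{d}-\frac12\right)^+=\frac{(2\tau-1)^2}{8\tau}\,d\log d+O(\log d).
\end{align}

We start with the upper bounds. For $m\le d$, let $S(m)$ be the number of monic integer polynomials of degree $m$ with simple nonzero zeros, all lying in $|z|\le R$. Thus $S(0)=1$. Using the binary digits of the multiplicities, we write every polynomial counted by $N(d,T)$ as $z^i\prod_{2^j\le d}P_j^{2^j}$, where the $P_j$ have simple nonzero zeros. It follows that
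\begin{align} \label{3.14}
\log N(d,T)\le O(\log^2d)+\max\sum_{2^j\le d}\log S(m_j),
\end{align}
where the maximum is taken over all integers $m_j\ge0$ with $\sum2^jm_j\le d$.

A polynomial counted by $S(m)$ has Mahler measure at most $T$. By Theorem \ref{thm2.1} and \eqref{2.1}, it satisfies
\[
\sum_{k=1}^m\frac{s_k^2}{kR^{2k}}\le C_2\,m\log d.
\]
Let $\vartheta(x):=\sum_{l\in\Z}e^{-xl^2}$. Poisson summation shows that $\sum_{l\in\Z}e^{-x(l+y)^2}\le\vartheta(x)$ for all real $y$. Recall that $s_1,\ldots,s_{k-1}$ determine $s_k$ modulo $k$. For $\beta>0$, we sum $\exp(-\beta\sum_{k\le m}s_k^2/(kR^{2k}))$ over $s_m,s_{m-1},\ldots,s_1$ in this order, and obtain
\begin{align} \label{3.15}
\log S(m)\le C_2\,\beta m\log d+\sum_{k=1}^m\log\vartheta\left(\beta kR^{-2k}\right).
\end{align}
We shall use that $\vartheta(x)\le1+\sqrt{\pi/x}$ for $x>0$, and $\vartheta(x)\le1+3e^{-x}$ for $x\ge2$.

If $\tau\le1/2$, we take $\beta:=(2\sqrt d+T^2)(\log d)/d$. The function $kR^{-2k}$ is log-concave in $k$, and $R^{2\sqrt d}\le2$. Hence, for $\sqrt d\le k\le d$,
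\[
\beta kR^{-2k}\ge\beta\min\big(\sqrt d/2,\ d/T^2\big)\ge\log d,
\]
so these values of $k$ contribute at most $3$ to \eqref{3.15}. For $k<\sqrt d$ we have $\beta kR^{-2k}\ge d^{-1/2}$, and each such $k$ contributes $O(\log d)$. By \eqref{3.14},
\[
\log N(d,T)=O\big((\sqrt d+T^2)\log^3d\big).
\]

If $\tau>1/2$, we take $\beta:=1/\log d$. For $k\le d$,
\[
\vartheta\left(\beta kR^{-2k}\right)\le1+R^k\sqrt{\frac{\pi\log d}{k}}\le3\max\Big(1,\frac{R^k}{\sqrt d}\Big)\sqrt{\frac{d\log d}{k}}.
\]
Thus \eqref{3.15} gives, for $1\le m\le d$,
\[
\log S(m)\le\sum_{k=1}^m\log^+\frac{R^k}{\sqrt d}+O(m\log\log d)+\frac m2\Big(1+\log\frac dm\Big).
\]
We insert this in \eqref{3.14}. The sums over $k$ add up to at most the sum in \eqref{3.13}, because their terms are nondecreasing and $\sum m_j\le d$. The other terms add up to $O(d\log\log d)$, because $m_j\le2^{-j}d$. This proves the upper bound in \eqref{2.4}.

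We now turn to the lower bounds. Let $L_1,\ldots,L_{d-1}$ be nonnegative integers such that
\begin{align} \label{3.16}
\sum_{k=1}^{d-1}L_k^2R^{-2k}\le\frac4{\log^2d}.
\end{align}
Choose integers $b_k\in[-L_k,L_k]$ independently and uniformly at random, and set
\[
P(z):=z^d+2\sum_{k=1}^{d-1}b_kz^{d-k}+2\qquad\mbox{and}\qquad f(\theta):=\sum_{k=1}^{d-1}b_kR^{-k}e^{-ik\theta}.
\]
The polynomial $P$ is irreducible by Eisenstein's criterion. Hoeffding's inequality and \eqref{3.16} show that, with probability at least $1-28d\exp(-\log^2d/1152)\ge1/2$, the real and imaginary parts of $f$ are at most $1/12$ in modulus at $7d$ equally spaced points of the circle. In this case $|f|\le1/8$ at these points, and $|f|\le1/4$ everywhere by Bernstein's inequality. Then $|P(z)-z^d|\le(1/2+2/T)R^d<R^d$ for $|z|=R$, so that $r(P)<R$ by Rouch\'e's theorem. Therefore
\begin{align} \label{3.17}
N_0(d,T)\ge\frac12\prod_{k=1}^{d-1}(2L_k+1).
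\end{align}

For $\tau\le1/2$, put $m:=\lfloor T^2/\log^2d\rfloor$, and take $L_k=1$ for $k\ge d-m$ and $L_k=0$ otherwise. Since $R^m\le2$, condition \eqref{3.16} holds, and \eqref{3.17} gives $N_0(d,T)\ge3^m/2$. Together with $N(d,T)\ge c(d)$ and \eqref{1.1}, this completes the proof of \eqref{2.3}. For $\tau>1/2$, take $L_k=\lfloor R^k/(\sqrt d\log d)\rfloor$. Then \eqref{3.16} holds, and
\[
\log(2L_k+1)\ge\log^+\frac{R^k}{\sqrt d}-\log\log d.
\]
The lower bound in \eqref{2.4} now follows from \eqref{3.17} and \eqref{3.13}.
\end{proof}

\end{document}
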